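\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb R}\def\C{\mathbb C}\def\D{\mathbb D}
\def\l{\lambda}\def\a{\alpha}\def\b{\beta}\def\g{\gamma}\def\s{\sigma}
\def\t{\tau}\def\o{\omega}\def\ve{\varepsilon}\def\pa{\partial}
\def\lan{\langle}\def\ran{\rangle}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\Ai{\operatorname{Ai}}\def\Ci{\operatorname{Ci}}
\def\f{\mathbf f}\def\gg{\mathbf g}

\title[Finiteness of the discrete spectrum of Stark operators]{Sharp conditions for finiteness of the discrete spectrum of Stark operators with complex potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every dimension, when the Stark operator $-\Delta+x_1+V$ with a complex potential has finitely many non-real eigenvalues. For short-range $V$ it suffices that $V$ either decays like $\exp(-c|x_1|^{1/4})$ as $x_1\to-\infty$, or is of Gevrey order two in $x_1$. A single example shows that both conditions are sharp. For long-range potentials of Gevrey order $s\le2$, the critical decay for finiteness in left half-planes is $|x|^{-(s-1)/2s}$. We also estimate the number of eigenvalues down to the critical exponent $1/4$.
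\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the operator
$$H=H_0+V,\qquad H_0=-\Delta+x_1,$$
in $L^2(\R^d)$, $d\ge1$. The free Stark operator $H_0$ is the self-adjoint closure of this expression on $C_0^\infty$. The potential $V$ is complex-valued, bounded, and belongs to $L^q$ for some $q<\infty$. Off the real axis the spectrum of $H$ then consists of isolated eigenvalues of finite algebraic multiplicity. We write $N$ for their number, and $N(\a)$ for the number of those with $\Re\l<\a$.

For real $V$, the spectral and scattering theory of $H$ goes back to Avron and Herbst \cite{AH}, Herbst \cite{He} and Yajima \cite{Y}. For complex $V$ without the field, Pavlov \cite{P} showed in dimensions one and three that the decay $\exp(-c|x|^{1/2})$ makes the number of eigenvalues finite, and that the exponent $1/2$ is sharp. Quantitative bounds were found by Frank, Laptev and Safronov \cite{FLS} for exponentially decaying potentials, and by Borichev, Frank and Volberg \cite{BFV} for Jacobi matrices under Pavlov's condition.

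For complex $V$ in the presence of the field, the closest earlier result is due to Korotyaev and Safronov \cite{KS}. They estimated $N(\a)$ for $d=3$ under the assumption
\begin{equation}\label{KS}
\int|V|^{p/2}(1+e^{-px_1/2})(1+|x_1|)^2\,dx<\infty,\qquad p>5 .
\end{equation}
Potentials analytic in $x_1$ are accessible to complex translation \cite{AH,Ka}. Both approaches rest on analytic continuation through the real axis, and neither shows where finiteness ends. Here we locate that boundary.

Call a sequence $M_n=n!\,m_n$ \emph{admissible} if $1=m_0\le m_1$ and $m_n^2\le m_{n-1}m_{n+1}$. The decisive condition is
\begin{equation}\label{div}
\sum_{n\ge1}\bigl(M_{n-1}/M_n\bigr)^{1/2}=\infty .
\end{equation}
For $M_n=n!^s$, $s\ge1$, it means that $s\le2$.

\begin{theorem}\label{T1}
Let $M_n$ be admissible and satisfy \eqref{div}. Let $V=V_1+V_2$, where $V_1$ is bounded and, for some $1\le q<\infty$, $\s>1/2$, $C>0$ and all $n\ge0$,
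\begin{equation}\label{hyp}
\bigl\|(x_1)_-^{n/2}V_1\bigr\|_{L^q}\le C^{n+1}M_n,\qquad
|\pa_1^nV_2(x)|\le C^{n+1}M_n\lan x\ran^{-\s}.
\end{equation}
Then $N(\a)<\infty$ for every $\a$. If also $|V_1(x)|\le C\lan x\ran^{-\s}$, then $N<\infty$.
\end{theorem}

The converse holds in a strong form, with one potential satisfying both conditions in \eqref{hyp}.

\begin{theorem}\label{T2}
Let $M_n$ be admissible, and let the series \eqref{div} converge. In every dimension there is a potential $V$ with
\begin{equation}\label{GS}
\lan x\ran^{d+1+n/2}|\pa^\b V(x)|\le C^{n+|\b|+1}M_nM_{|\b|}\qquad\text{for all }n,\ \b,
\end{equation}
such that $H$ has a sequence of non-real eigenvalues tending to $0$.
\end{theorem}

Taking $M_n$ to be a power of $n!$ in these theorems, we obtain

\begin{corollary}
Let $\g>0$ and $s\ge1$. The number $N$ is finite for all potentials that satisfy, with some $C,c>0$,
$$|\pa^\b V(x)|\le C^{|\b|+1}|\b|!^s\,e^{-c|x|^\g}\qquad\text{for all }\b,$$
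if and only if $\g\ge1/4$ or $s\le2$.
\end{corollary}

{\bf Remark.} Condition \eqref{KS} gives \eqref{hyp} with $V_2=0$ and $M_n=n!$. The choice $M_n=\prod_{j\le n}j^2\ln^{2a}(j+2)$ shows that the decay $\exp(-c|x|^{1/4}/\ln^a|x|)$ guarantees $N<\infty$ for $a=1$, but not for $a>1$.

\medskip

Smoothness can thus take the place of decay. The next theorem says exactly how much decay a smooth potential still needs.

\begin{theorem}\label{T3}
Let $s\ge1$ and $\s>0$. The numbers $N(\a)$ are finite for all $\a$ and all potentials that satisfy, with some $C>0$,
\begin{equation}\label{LR}
|\pa^\b V(x)|\le C^{|\b|+1}|\b|!^s\lan x\ran^{-\s}\qquad\text{for all }\b,
\end{equation}
if and only if
$$s\le2\qquad\text{and}\qquad \s>\frac{s-1}{2s}.$$
The positive statement uses only derivatives in $x_1$. In all other cases the eigenvalues can accumulate at $0$.
\end{theorem}

Finally, we estimate $N(\a)$ under much weaker decay than \eqref{KS}.

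\begin{theorem}\label{T4}
Let $1/4\le\g\le1/2$, $c>0$, $1\le q<\infty$, and let $p\ge\max\{2q,d\}$ be an even integer. Put
$A=1+\|V\|_{L^\infty}+\|e^{c(x_1)_-^\g}V\|_{L^q}$. Then, with $C$ independent of $V$,
$$N(\a)\le CA^{p(4\g+2)/(4\g-1)}\ \ \text{if }\g>\tfrac14,\qquad
N(\a)\le\exp(CA^{3p})\ \ \text{if }\g=\tfrac14 .$$
\end{theorem}

{\bf Remark.} The powers of $A$ are not claimed to be optimal. We also leave open whether the total number $N$ is finite in the positive part of Theorem~\ref{T3} when $\s\le1/2$.

\medskip

The thresholds have a classical explanation. At time $t$ the particle is near $x_1=-t^2$ and has momentum $-t$. To send it back, the potential must be present at distance $t^2$ \emph{and} contain the frequency $2t$. Either hypothesis in \eqref{hyp}, with $M_n=n!^2$, reduces this echo to $e^{-c\sqrt t}$, which is Pavlov's threshold. A long-range imaginary part amplifies the wave by $\exp(ct^{1-2\s})$, and this competes with an echo of size $\exp(-ct^{1/s})$.

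Like Pavlov, we deduce finiteness from quasi-analyticity of a perturbation determinant. Its derivatives are estimated by combining the translation covariance of \cite{AH} with the heat-semigroup splitting of \cite[Section 8]{KS}. The length of the heat step is now adapted to the order of the derivative. Gevrey order two also plays a role, for a different problem, in \cite{GZ}. For Theorem~\ref{T2} no separation of variables is available. We place weak reflectors far downstream of a spectral singularity and find their amplitudes by a fixed point argument.

Theorems~\ref{T1} and~\ref{T4} are proved in Sections 3--5, Theorem~\ref{T2} in Sections 6 and 7, and Theorem~\ref{T3} in Sections 8 and 9.

\medskip

{\bf Notations.} We write $x=(x_1,x')$, $\lan x\ran=(1+|x|^2)^{1/2}$, $a_\pm=\max\{\pm a,0\}$ and $\Omega_\a=\{\l\in\C_+:\Re\l<\a\}$. The unit disc is $\D$. The norm of the Schatten class $\mathfrak S_p$ is $\|\cdot\|_p$, and $\|\cdot\|_\infty=\|\cdot\|$. The pairing $\lan f,g\ran=\int fg$ is bilinear, and $A^T$ is the corresponding transpose. For a bounded potential $B$ we put $R_B(\l)=(H_0+B-\l)^{-1}$, so that $R_B^T=R_B$. Positive constants $C,c$ may change from line to line.

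\section{Preliminaries}

Replacing $V$ by $\overline V$ reflects the spectrum, so we only consider eigenvalues in $\C_+$. They satisfy $\Im\l\le\|V\|_{L^\infty}$.

For integer $p$, the function $K\mapsto\det_p(I+K)$ is entire on $\mathfrak S_p$ and is bounded by $\exp(C_p\|K\|_p^p)$, see \cite{Si}. Let $V=B+WW'$, and suppose that $K(\l)=WR_B(\l)W'$ exists and lies in $\mathfrak S_p$. By the Birman--Schwinger principle, the eigenvalues of $H$ are the zeros of
$$D(\l)=\det\nolimits_p\bigl(I+K(\l)\bigr).$$
For $B=0$ we also use that the multiplicities agree \cite{F,FLS}.

By log-convexity, an admissible sequence satisfies, for every $r>0$,
\begin{equation}\label{lc}
M_iM_j\le M_{i+j},\qquad r^iM_j\le\max\{r^{i+j},M_{i+j}\},\qquad m_j\le m_n^{j/n}\ \ (j\le n).
\end{equation}

\begin{lemma}\label{comp}
Let $k(h)$, $h\in\R$, be a smooth function with values in a complex Banach space, and let $\|k^{(j)}(0)\|\le AC^jM_j$ for $j\ge1$. Let $F$ be holomorphic in the ball of radius $\rho$ about $k(0)$, with $\|F\|\le F_0$ there. Then
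$$\|(F\circ k)^{(n)}(0)\|\le F_0\bigl(2C(1+A/\rho)\bigr)^nM_n .$$
\end{lemma}

\begin{proof}
Replace $k$ by its Taylor polynomial of degree $n$. By \eqref{lc}, it maps the complex disc $|h|\le m_n^{-1/n}/(2C(1+A/\rho))$ into the ball. Now apply Cauchy's estimate.
\end{proof}

We need the uniqueness theorem of Korenblum \cite{Ko}, see also Carleson \cite{Ca}. It reads as follows. \emph{Let $M_n$ be log-convex and satisfy \eqref{div}. Let $f$ be holomorphic in a disc, with $|f^{(n)}|\le C^{n+1}M_n$ for all $n$. If all derivatives of $f$ vanish at a boundary point, then $f\equiv0$.} The second part of the next proposition is a crude version of an argument in \cite{BFV}.

\begin{proposition}\label{zeros}
Let $\Lambda\ge|\a|+2$, and let $D$ be holomorphic in $\Omega_{\a+2}$. Assume that $|D^{(n)}|\le e^\Lambda C_1^nM_n$ for all $n\ge0$, and that $|D(\l)|\ge1/2$ for $\Re\l\le-\Lambda$. Let $Z$ be the number of zeros of $D$ in $\Omega_\a$ with $\Im\l\le\Lambda$.

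1) If \eqref{div} holds, then $Z<\infty$.

2) If $M_n=n!^s$, then $Z\le C\Lambda^{1+3s/(2-s)}$ for $1\le s<2$, and $Z\le\exp(C\Lambda^3)$ for $s=2$. Here $C=C(C_1,s)$.
\end{proposition}

\begin{proof}
1) The function $D$ is smooth up to the boundary. If $Z=\infty$, the zeros accumulate at a real point, and all derivatives of $D$ vanish there. Korenblum's theorem, applied in a small tangent disc, gives $D\equiv0$, a contradiction.

2) The map $\l\mapsto-(\l-\a-2)^2$ takes $\Omega_{\a+2}$ onto $\C_+$, and the point $\a+2+2\Lambda(i-1)$ to $8i\Lambda^2$. We apply the Poisson--Jensen inequality to $e^{-\Lambda}D$ at this point. At the zeros $\l_j$ being counted, the Green function is at least $c\Lambda^{-2}\Im\l_j$. On $J=[-\Lambda-1,\a+1]$ the harmonic measure has density at least $c\Lambda^{-2}$. Hence
\begin{equation}\label{PJ}
\sum_j\Im\l_j+\int_J\bigl(\Lambda-\ln|D(u)|\bigr)du\le C\Lambda^3 .
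\end{equation}

Put $r_k=ck^{1-s}$ with small $c$. Suppose that $n$ zeros lie within distance $r_n$ of a point $u_0\in[-\Lambda,\a]$. Let $k\le n$ and $|u-u_0|\le r_k$. Newton's interpolation formula with $k$ of these zeros as nodes gives
$$|D(u)|\le\sup|D^{(k)}|\,(2r_k)^k/k!\le e^{\Lambda-k}.$$
So \eqref{PJ} implies $\sum_{k\le n}k^{1-s}\le C\Lambda^3$. Thus $n<n_0$, where $n_0$ is an integer of size $C\Lambda^{3/(2-s)}$ if $s<2$, and $\exp(C\Lambda^3)$ if $s=2$.

By \eqref{PJ}, at most $C\Lambda^3/r_{n_0}$ zeros have $\Im\l_j\ge r_{n_0}/2$. The others are covered by $C\Lambda/r_{n_0}$ discs of radius $r_{n_0}$ with real centres. Therefore $Z\le C\Lambda n_0^s$.
\end{proof}

\section{Estimates of the free resolvent}

Let $\eta$ be the variable dual to $x'$, and put $\Ci=\operatorname{Bi}+i\Ai$. After the Fourier transform in $x'$, the operator $R_0(\l)$, $\l\in\C_+$, acts in $x_1$ by the symmetric kernel
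\begin{equation}\label{g}
g=\pi\Ci(a-\l)\Ai(b-\l),\qquad a=x_1+|\eta|^2\ \le\ b=y_1+|\eta|^2 .
\end{equation}
This kernel is entire in $\l$. We use it to define $R_0(\l)$ for all $\l$ between cutoffs with bounded support in $x_1$. For $z\to\infty$, $|\arg z|\le\pi/4$ and $\zeta=\frac23z^{3/2}$, one has \cite[Chapter 11]{O}
\begin{equation}\label{Airy}
\Ai(z)\sim\frac{e^{-\zeta}}{2\sqrt\pi z^{1/4}},\qquad
\Ci(z)\sim\frac{e^{\zeta}}{\sqrt\pi z^{1/4}},\qquad
\Ci(-z)\sim\frac{e^{i\zeta+i\pi/4}}{\sqrt\pi z^{1/4}},
\end{equation}
and $|\Ai(-z)|\le C|z|^{-1/4}e^{|\Im\zeta|}$.

\begin{proposition}\label{kernel}
For $\l$ in a bounded set and real $a\le b$,
$$|g|\le C\lan a\ran^{-1/4}\lan b\ran^{-1/4}
\exp\Bigl(-\sqrt{a_-}\,\Im\l+\sqrt{b_-}\,|\Im\l|-\tfrac12(b_+-a_+)^{3/2}\Bigr).$$
\end{proposition}

\begin{proof}
For large $u>0$ we have $\frac23(u\pm\l)^{3/2}=\frac23u^{3/2}\pm\l\sqrt u+O(1)$. So \eqref{Airy} gives the estimate with the last term of the exponent replaced by
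$$-\tfrac23(b_+^{3/2}-a_+^{3/2})+|\l|\bigl(\sqrt{b_+}-\sqrt{a_+}\bigr).$$
With $z=\sqrt{b_+-a_+}$, this is at most $-\frac23z^3+|\l|z\le C-\frac12z^3$.
\end{proof}

From now on, $w=\lan x_1\ran^{-\s/2}$. The following known facts are included for completeness.

\begin{corollary}\label{LAP}
Let $\s>1/2$. Then $C_0:=\sup_{\l\in\C_+}\|wR_0(\l)w\|<\infty$. Moreover, $\|\lan x\ran^{-\s/2}R_0(\l)\lan x\ran^{-\s/2}\|\to0$ as $\Re\l\to+\infty$ with $\Im\l>0$ bounded.
\end{corollary}

\begin{proof}
We may assume that $\Im\l$ is bounded. Absorb $\Re\l$ into $a$ and $b$, and put $E=\Re\l-|\eta|^2$. The fibre of $wR_0w$ has Hilbert--Schmidt norm at most $C\int\lan u\ran^{-\s}\lan u-E\ran^{-1/2}du$. This is bounded and tends to $0$ as $|E|\to\infty$.

For the second claim, decrease $\s$ slightly and approximate. It is then enough to treat the weight $w\chi(x')$ with real $\chi\in C_0^\infty$, and only the fibres with $|E|\le L$ for a fixed $L$. For $d=1$ there are eventually no such fibres. For $d\ge2$ they form a spherical shell $\Sigma$ whose intersections with unit balls have uniformly vanishing measure. Schur's test for the kernel $\widehat{\chi^2}(\eta-\eta')$ on $\Sigma\times\Sigma$ gives $\|\chi\,1_\Sigma(-i\nabla')\|\to0$.
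\end{proof}

\section{Derivatives of the resolvent of a smooth perturbation}

Let $B$ tend to zero at infinity and satisfy $|\pa_1^nB|\le C_1^{n+1}M_n$. The semigroup $e^{-\t(H_0+B)}$ is unbounded, but its Feynman--Kac kernel
\begin{multline*}
S_\t(x,y)=(4\pi\t)^{-d/2}e^{-|x-y|^2/4\t-\t(x_1+y_1)/2}\\
\times\mathbb E\exp\Bigl(-\t\int_0^1\bigl[\sqrt{2\t}\,\mathsf b_1(u)+B\bigl(y+u(x-y)+\sqrt{2\t}\,\mathsf b(u)\bigr)\bigr]du\Bigr)
\end{multline*}
is well defined. Here $\mathsf b$ is the standard Brownian bridge in $\R^d$.

\begin{lemma}\label{heat}
Let $0\le\s\le1$, and let $p$ be an even integer or $\infty$. For $0<\t\le2$,
\begin{equation}\label{S}
\|w^{-1}\pa_1^jS_\t W\|_p\le C^{j+1}\max\{(j/\t)^{j/2},M_j\}\,\t^{-d/2p}\,\|w^{-1}e^{-\t x_1}W\|_{L^p},
\end{equation}
where $C=C(C_1,d)$. If $W_i$ and $e^{-2x_1}W_i$ are bounded and $\t\le1$, then
\begin{equation}\label{split}
W_1R_B(\l)W_2=\int_0^{2\t}e^{u\l}W_1S_uW_2\,du+e^{2\t\l}(S_\t W_1)^TR_B(\l)S_\t W_2
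\end{equation}
at every point of $\C_+$ where $R_B$ exists.
\end{lemma}

\begin{proof}
By Lemma~\ref{comp}, the $j$-th derivative of the expectation in $x_1$ is at most $C^{j+1}M_j$. By Cauchy's estimate on circles of radius $\sqrt{j\t}$, the $j$-th derivative of $e^{-z^2/4\t-\t z/2}$ is at most $C^{j+1}(j/\t)^{j/2}e^{-z^2/16\t}$. Take $z=x_1-y_1$, and use the Leibniz rule and \eqref{lc}. We get
$$|\pa_{x_1}^jS_\t(x,y)|\le C^{j+1}\max\{(j/\t)^{j/2},M_j\}\,\t^{-d/2}e^{-|x-y|^2/16\t}e^{-\t y_1}.$$
Also $w(x)^{-1}\le C\lan x-y\ran w(y)^{-1}$. For our $p$, a pointwise bound on a kernel implies the same bound on its $\mathfrak S_p$-norm. So \eqref{S} follows from the inequality $\|f(-i\nabla)g(x)\|_p\le\|f\|_{L^p}\|g\|_{L^p}$, see \cite[Theorems 2.13 and 4.1]{Si}.

If the potential $x_1$ is replaced by $\max\{x_1,-L\}$, the semigroup is bounded, and \eqref{split} is elementary for $\Im\l>\|B\|_{L^\infty}$. Let $L\to\infty$. The heat kernels converge dominatedly. The resolvents converge strongly, since $C_0^\infty$ is a common core. This proves \eqref{split} for large $\Im\l$, and both sides are meromorphic in $\C_+$.
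\end{proof}

\begin{proposition}\label{deriv}
Let $1/2<\s\le1$. Assume that $|\pa_1^nB|\le C^{n+1}M_nw^2$ and $|B|\le w^2/(4C_0)$. Then $R_B$ exists on $\C_+$. Let $p\ge d$ be even, let $t\ge1$, and let $W_1,W_2$ vanish for $x_1<-t^2$. Then, for $\l\in\Omega_{\a+2}$,
$$\|W_1R_B^{(n)}(\l)W_2\|_p\le C^{n+1}t^4(t^n+M_n)\|W_1\|_{L^\infty}\|W_2\|_{L^p}.$$
For $n=0$ and $\Re\l\le-1$, the right side may be multiplied by $|\Re\l|^{-1/2}$.
\end{proposition}

\begin{proof}
Put $Y=wR_0(\l)w$, $(\Theta_hf)(x)=f(x+he_1)$ and $b_h=w^{-2}\Theta_hB$. Since $\|Yb_0\|\le1/4$, the resolvent $R_B$ exists, and $wR_Bw=(I+Yb_0)^{-1}Y$. For real $h$ we have $\Theta_hH_0\Theta_{-h}=H_0+h$. Hence, for small $h$ and $A_i=S_\t W_i$,
\begin{equation}\label{cov}
A_1^TR_B(\l+h)A_2=(w^{-1}\Theta_hA_1)^T\,(I+Yb_h)^{-1}Y\,(w^{-1}\Theta_hA_2).
\end{equation}
By Lemma~\ref{comp}, the $j$-th derivative of the middle factor at $h=0$ is at most $C^{j+1}M_j$, uniformly in $\l$.

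Now choose
$$\t=\min\{1,(n+1)/t^2\}.$$
Then $\t\ge t^{-2}$ and $e^{\t t^2}\le e^{n+1}$. Consequently $w^{-1}e^{-\t x_1}\le Cte^{n}$ for $x_1\ge-t^2$, and $\t^{-d/2p}\le t$. For $j\le n$ we have $(j/\t)^{1/2}\le r:=\max\{t,\sqrt n\}$. Apply \eqref{S} to $A_1$ in the operator norm and to $A_2$ in $\mathfrak S_p$. By \eqref{lc}, the $n$-th derivative of \eqref{cov} is at most
$$C^{n+1}t^3\max\{r^n,M_n\}\|W_1\|_{L^\infty}\|W_2\|_{L^p},$$
and $r^n\le t^n+e^nM_n$. The factor $e^{2\t\l}$ in \eqref{split} and its derivatives only change $C$. By \eqref{S} with $\s=0$, the $n$-th derivative of the integral in \eqref{split} is at most
$$C^{n+1}\|W_1\|_{L^\infty}\|W_2\|_{L^p}\int_0^2u^{-1/2}e^{u\Re\l}du.$$
This proves the first claim. For $\Re\l\le-1$ the last integral is $O(|\Re\l|^{-1/2})$, and $|e^{2\t\l}|\le t|\Re\l|^{-1/2}$. This proves the second.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T4}}

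\begin{proof}[Proof of Theorem~\ref{T1}]
Decreasing $\s$, we may assume that $1/2<\s<1$ and $V_2=o(\lan x\ran^{-\s})$. For large $L$ the potential $B=V_2(1-e^{-|x|^2/L^2})$ satisfies the assumptions of Proposition~\ref{deriv}. The remainder $U=V-B$ satisfies the first condition in \eqref{hyp}. Write $U=WW'$ with $|W|=|W'|$, put $K=WR_BW'$, and fix an even $p\ge\max\{2q,d\}$.

Let $\chi_0$ be the indicator of $\{x_1\ge-1\}$, and $\chi_k$ that of $\{4^{k-1}<-x_1\le4^k\}$. Then $K=\sum_k(\chi_{\le k}K\chi_k+\chi_kK\chi_{<k})$. Proposition~\ref{deriv} and its transpose give
\begin{equation}\label{sum}
\|K^{(n)}(\l)\|_p\le C^{n+1}\|W\|_{L^\infty}\sum_{k\ge0}2^{4k}(2^{kn}+M_n)\|\chi_kW\|_{L^p}
\end{equation}
in $\Omega_{\a+2}$, with the extra factor $|\Re\l|^{-1/2}$ when $n=0$ and $\Re\l\le-1$.

Fix an integer $r\ge2p/q$. Since $U$ is bounded, $\|\chi_kW\|_{L^p}\le C\|\chi_kU\|_{L^q}^{2/r}$. We have $\|\chi_kU\|_{L^q}\le C^{j+1}M_j2^{-kj}$ for every $j$. Use this once with $j=5r$, and once with $j=rn$ or $j=0$. As $(rn)!\le r^{rn}n!^r$ and $m_n\le m_{rn}^{1/r}$, we obtain
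$$\|K^{(n)}(\l)\|_p\le C^{n+1}\widetilde M_n,\qquad \widetilde M_n=n!\,m_{rn}^{1/r}.$$
The sequence $\widetilde M_n$ is admissible. It satisfies \eqref{div}, because $\widetilde M_n/\widetilde M_{n-1}\le M_{rn}/M_{rn-1}$ and the terms of \eqref{div} decrease.

Lemma~\ref{comp} now gives $|D^{(n)}|\le C^{n+1}\widetilde M_n$. Also $D(\l)\to1$ as $\Re\l\to-\infty$. By Proposition~\ref{zeros}, $N(\a)<\infty$. If $|V|\le C\lan x\ran^{-\s}$, then Corollary~\ref{LAP} and the Birman--Schwinger principle exclude eigenvalues with large $\Re\l$, so $N<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Take $B=0$, $s=1/(2\g)$ and $M_n=n!^s$. Then $\|W\|_{L^\infty}\le A^{1/2}$ and $\|\chi_kW\|_{L^p}\le CA^{1/2}\exp(-c2^{k/s})$. By \eqref{sum}, $\|K^{(n)}\|_p\le AC^{n+1}n!^s$, and $\|K\|_p\le CA|\Re\l|^{-1/2}$ for $\Re\l\le-1$. Lemma~\ref{comp} with $\rho=A$ shows that Proposition~\ref{zeros} applies with $\Lambda=CA^p$ and with $C_1$ independent of $A$. It remains to note that $1+3s/(2-s)=(4\g+2)/(4\g-1)$.
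\end{proof}

\section{Two lemmas on exponential sums}

In this section and the next, $b_n=M_n/M_{n-1}$ and $\sum b_n^{-1/2}<\infty$. Since $b_n$ increases, $b_n\ge cn^2$, and hence $M_n\ge c^nn!^2$. Put
$$\o(u)=5\sum_{n\ge1}\ln\bigl(1+(u/b_n)^{2/3}\bigr),\qquad u\ge0 .$$
This function is increasing, concave and subadditive. Termwise estimates give $u\o'(u)\le\frac23\o(u)$ and
\begin{equation}\label{om}
\int_1^\infty\frac{\o(u^2)}{u^2}\,du<\infty,\quad
u^ne^{-\o(u)/3}\le M_n,\quad
\o(v+u)\le\o(v)+\tfrac23\o(u)\ \ (v\ge u).
\end{equation}
The last inequality follows from $\o(v+u)\le\o(v)+u\o'(u)$.

Let $\mathcal A$ be the Banach space of sequences $\f=(f_l)_{l\ge0}$ of bounded holomorphic functions on $\D$, with $\|\f\|=\sum_le^{\o(l)}\sup|f_l|$. To such a sequence we attach the bounded holomorphic function
$$\f(\mu)=\sum_le^{2il\mu}f_l(\mu),\qquad\mu\in\D\cap\C_+ .$$
Let $\mathcal L\subset\mathcal A$ consist of the sequences of constants with $f_0=0$.

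\begin{lemma}\label{theta}
1) There is a bounded linear map $\Pi:\mathcal A\to\mathcal L$ such that
$$|(\f-\Pi\f)(i\t/2)|\le C\|\f\|e^{-1/(8\t)},\qquad0<\t\le1/8 .$$

2) There are $\gg\in\mathcal L$ and positive sequences $\t_n,\t_n'\to0$ such that $\gg(i\t_n'/2)=0$ and $|\gg(i\t_n/2)|\ge e^{-1/(16\t_n)}$.
\end{lemma}

\begin{proof}
We first construct cutoffs, as in \cite[Theorem 1.3.5]{Ho}. Let $0<\delta<1$ and $\tilde\o(u)=\o(u^2+1)+2\ln(1+u)$. Define $a_j$ by $\tilde\o(2ea_j)=j+j_0$. By \eqref{om}, $\sum1/a_j<\delta$ if $j_0$ is large, and then $a_j\ge j$. Convolve the indicator of an interval with the uniform probability densities on all the intervals $[-1/a_j,1/a_j]$. The resulting function $\chi\ge0$ satisfies $|\chi^{(n)}|\le a_1\cdots a_n$.

Suppose that $\operatorname{supp}\chi\subset[-2,2]$, and that $h$ is holomorphic and bounded in $|y|<4$. Then $|(\chi h)^{(n)}|\le2^na_1\cdots a_n\sup|h|$. Put $c_k=\frac1{2\pi}\int\chi he^{-iky}dy$. Integrate by parts as many times as there are indices $j$ with $2ea_j\le|k|$. This gives $|c_k|\le Ce^{-\tilde\o(|k|)}\sup|h|$. Together with Poisson's formula, we have
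\begin{equation}\label{pois}
\sum_{k\in\mathbb Z}|c_k|e^{\o(k^2+1)}\le C\sup|h|,\qquad
\sum_{k\in\mathbb Z}c_ke^{-k^2\t}=\sum_{j\in\mathbb Z}\int\frac{e^{-(y-2\pi j)^2/4\t}}{\sqrt{4\pi\t}}\,\chi h\,dy .
\end{equation}

1) Let $f$ be holomorphic in $\D$, with $|f|\le1$. Write $e^\t f(i\t/2)=\sum\a_n\t^n$, so that $|\a_n|\le C2^{-n}$. Put
$$h(y)=\sum_n\a_n\frac{n!}{(2n)!}\,y^{2n}.$$
Then $|h(y)|\le Ce^{|y|^2/2}$, and $(4\pi\t)^{-1/2}\int e^{-y^2/4\t}h\,dy=e^\t f(i\t/2)$. Take $\chi=1$ on $[-1,1]$. By \eqref{pois},
$$f(i\t/2)=\sum_kc_ke^{-(k^2+1)\t}+O(e^{-1/(8\t)}).$$
Since $e^{2i\mu}=e^{-\t}$ at $\mu=i\t/2$, this sum is an element of $\mathcal L$ that depends linearly and boundedly on $f$. Apply this construction to each $f_l$, shift the indices by $l$, and add. The resulting map $\Pi$ is bounded because $\o$ is subadditive.

2) Take $h=1$ and cutoffs $\chi_n\ne0$ supported in $(4^{-n-1},4^{-n})$, $n\ge1$. By \eqref{pois} they give elements $\gg_n\in\mathcal L$ with $\gg_n(i\t/2)>0$. Moreover, $\t\ln\gg_n(i\t/2)\to-d_n^2/4$ as $\t\to0$, where $d_n=\min\operatorname{supp}\chi_n$ is strictly decreasing and less than $1/4$.

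Put $\gg=\sum(-1)^n\ve_n\gg_n$, and choose $\ve_n>0$ and $\t_n$ in turn. Given $\ve_1,\dots,\ve_n$, take $\t_n$ so small that, at $i\t_n/2$, the modulus of the $n$-th term exceeds both $2e^{-1/(16\t_n)}$ and four times the sum of the moduli of the earlier terms. Take the later $\ve_j$ so small that the series converges in $\mathcal L$ and the later terms total at most a quarter of the $n$-th. Then $|\gg(i\t_n/2)|\ge e^{-1/(16\t_n)}$. The real function $\gg(i\t/2)$ changes sign between $\t_n$ and $\t_{n+1}$, which gives $\t_n'$.
\end{proof}

\begin{lemma}\label{delay}
Let $F$ be holomorphic near $|\mu|\le2$, with values in a Banach space. Suppose that $\|F(\mu)\|\le e^{n(\Im\mu)_-}$ for an integer $n\ge0$. Then $F(\mu)=\sum_{l=0}^ne^{il\mu}F_l(\mu)$ on $\D$, where the $F_l$ are holomorphic and bounded by an absolute constant.
\end{lemma}

\begin{proof}
Put $v=e^{i(\mu-\zeta)}$. Then $F(\mu)=\frac1{2\pi}\int_{|\zeta|=2}F(\zeta)(1-v)^{-1}d\zeta$, and $|1-v|\ge c$ on the contour. The upper half of the circle contributes a bounded function. On the lower half, write $(1-v)^{-1}=\sum_{l<n}v^l+v^n(1-v)^{-1}$. The last term gives $e^{in\mu}$ times a bounded function. In the other terms, move the contour to $[-2,2]$, where $\|F(\zeta)e^{-il\zeta}\|\le1$.
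\end{proof}

\section{Proof of Theorem \ref{T2}}

All smooth cutoffs in this section are of Gevrey order two.

\subsection*{A simple spectral singularity}

\begin{lemma}\label{core}
There is a cutoff $W\ge0$, with compact support in $\{x_1>0\}$, such that near $\l=0$ the operator $WR_0(\l)W$ has an algebraically simple eigenvalue $\nu(\l)$ with $\nu(0)\nu'(0)\ne0$.
\end{lemma}

\begin{proof}
Fix a cutoff $\varphi\ge0$, $\varphi\ne0$, and let $W(x)=\varphi(y)$, where $x=\ve^{-2}e_1+\ve y$. Put $\l=\ve^{-2}z$ with $|z|\le1/2$, and $k=(1-z+\ve^2|\eta|^2)^{1/2}$. The arguments of the Airy functions in \eqref{g} become $\ve^{-2}k^2+\ve y_1$ and $\ve^{-2}k^2+\ve\tilde y_1$. By \eqref{Airy},
$$g=\frac{\ve}{2k}\,e^{-k|y_1-\tilde y_1|}(1+o(1)),\qquad\ve\to0,$$
uniformly in $z$, $\eta$ and bounded $y_1,\tilde y_1$. So, after rescaling, $\ve^{-2}WR_0(\l)W$ converges in norm to $\varphi(-\Delta+1-z)^{-1}\varphi$, uniformly in $z$.

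At $z=0$ the limit is a compact non-negative operator whose kernel is positive where $\varphi>0$. Its largest eigenvalue is therefore simple. If $\psi$ is the normalized eigenfunction, the derivative of this eigenvalue is $\|(-\Delta+1)^{-1}\varphi\psi\|^2>0$. These properties persist for small $\ve$.
\end{proof}

Put $V_0=-W^2/\nu(0)$. The operator $WR_0W$ equals its transpose. So near $\l=0$,
$$\bigl(\nu(0)-WR_0(\l)W\bigr)^{-1}=\frac{\psi_\l\lan\psi_\l,\cdot\,\ran}{\nu(0)-\nu(\l)}+E(\l),$$
with a holomorphic eigenvector $\psi_\l$ and a holomorphic operator $E(\l)$. Hence, for small $\l\in\C_+$,
\begin{equation}\label{pole}
R_{V_0}=R^\#+\frac{u_\l\lan u_\l,\cdot\,\ran}{\nu(0)-\nu(\l)},\qquad
u_\l=R_0W\psi_\l,\quad R^\#=R_0+R_0WEWR_0 .
\end{equation}

\subsection*{Propagation between slabs}

Let $T$ be large and $\l=\mu/T$, $|\mu|\le2$. For $x_1<0$ put $t=\sqrt{-x_1}$. Let $1_j$, $j\ge1$, be the indicator of the slab $Tj\le t\le T(j+1)$. Until the last step of the proof, constants do not depend on $T$.

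Let $x_1\le y_1$ and $r=\sqrt{(y_1)_-}$. We claim that
\begin{equation}\label{g2}
|g|\le C\lan a\ran^{-1/4}\lan b\ran^{-1/4}e^{-t\Im\l+r|\Im\l|},
\end{equation}
and that $\lan a\ran^{-1/4}$ may be replaced by $t^{-1/2}$ if $t\ge2r$.

For $\Im\l\le0$, \eqref{g2} is immediate from Proposition~\ref{kernel}. For $\Im\l>0$ we use the inequality
$$\sqrt{a_-}-\sqrt{b_-}+\sqrt{b_+-a_+}\ge t-r.$$
For $b\le0$ it reads $\sqrt{t^2-|\eta|^2}-\sqrt{r^2-|\eta|^2}\ge t-r$. For $b>0$ its left side is at least $\sqrt{b-a}\ge\sqrt{t^2-r^2}$. Half of the last term of the exponent in Proposition~\ref{kernel} absorbs $\sqrt{b_+-a_+}\,\Im\l$. If $t\ge2r$, then either $|a|\ge t^2/2$, or $b_+-a_+\ge t^2/4$. In the second case the other half of that term provides the factor $t^{-1/2}$. The claim is proved.

Over the $j$-th slab, $\int t^{-1}dx_1=2T$ and $\int\lan a\ran^{-1/2}dx_1\le CTj^{1/2}$. We take Hilbert--Schmidt norms of the fibres, using the improved form of \eqref{g2} when $j\ge2k+2$. This gives, for $k\le j$,
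$$\|e^{-i(j-k)\mu}1_jR_01_k\|\le CTk^{1/2}e^{2k(\Im\mu)_-},\qquad
\|e^{-ij\mu}1_jR_0W\|\le CT^{1/2}.$$
By Lemma~\ref{delay} and transposition, we have on $\D$
\begin{equation}\label{slab}
1_jR^\#1_k=\sum_{l=|j-k|}^{j+k}e^{il\mu}G_{jkl}(\mu),\qquad 1_ju_\l=e^{ij\mu}U_j(\mu),
\end{equation}
with holomorphic coefficients satisfying
\begin{equation}\label{slab2}
\sum_l\sup\|G_{jkl}\|\le CT\min\{j,k\}^2,\qquad\sup\|U_j\|\le CT^{1/2}.
\end{equation}
It is essential that only the smaller index appears here.

\subsection*{The reflectors}

Let a hat denote the unitary Fourier transform in $x'$, and put
$$h(\eta)=\sqrt\pi e^{i\pi/4}\int\Ai(y_1+|\eta|^2)\,\widehat{W\psi_0}(y_1,\eta)\,dy_1 .$$
If $h$ vanished, then by \eqref{g} so would $u_0$ for $x_1<0$. Since $(H_0+V_0)u_0=0$, unique continuation would give $u_0=0$. But $Wu_0=\nu(0)\psi_0\ne0$. Thus $h\ne0$.

By \eqref{Airy}, \eqref{g2} and dominated convergence,
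$$t^{1/2}e^{-i(2t^3/3+\l t)}\,\hat u_\l(-t^2,\eta)=e^{-it|\eta|^2}h(\eta)+o(1)$$
in $L^2(d\eta)$, as $t\to\infty$ and $\l\to0$ independently. By the asymptotics of the free evolution \cite[Theorem IX.31]{RS}, this means that in $L^2(dx')$
$$t^{1/2}e^{-i(2t^3/3+\l t)}\,u_\l(-t^2,x')=(2it)^{(1-d)/2}e^{i|x'|^2/4t}h(x'/2t)+o(1).$$

Choose a cutoff $\rho\ge0$, $\rho\ne0$, supported in $(0,1/4)$. Choose a complex cutoff $\rho_1$ on $\R^{d-1}$ with $2i^{1-d}\int\rho_1h^2d\eta=1$; for $d=1$ it is a constant. Define
$$\theta_j(x)=\rho(t/T-j)\,\rho_1(x'/2t)\exp\Bigl(-\frac{4it^3}3-\frac{i|x'|^2}{2t}\Bigr).$$
Since $|dx_1|=2t\,dt$, we obtain, as $T\to\infty$,
\begin{equation}\label{lin}
T^{-1}\lan u_\l,\theta_ju_\l\ran=e^{2ij\mu}\bigl(\tilde\rho(\mu)+o(1)\bigr),\qquad\tilde\rho(\mu)=\int\rho(v)e^{2i\mu v}dv,
\end{equation}
uniformly in $j\ge1$ and $\mu\in\D$. Note that $\Re\tilde\rho\ge c$ on $\D$.

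\subsection*{The choice of the amplitudes}

For $\kappa=(\kappa_j)\in\mathcal L$ put $Q=T^{-2}\sum_j\kappa_j\theta_j$. Let $\kappa$ stay in a fixed ball, and let $T$ be large. By \eqref{slab} and \eqref{slab2}, the series
$$f=\sum_{n\ge1}(-QR^\#)^{n-1}Qu_\l$$
converges in $L^2$ for $\mu\in\D\cap\C_+$. Define
$$\Phi(\mu)=\frac T{\tilde\rho(\mu)}\bigl(\nu(0)-\nu(\l)+\lan u_\l,f\ran\bigr).$$
Suppose that $\Phi(\mu)=0$. Then $f\ne0$, because $\nu(\l)\ne\nu(0)$. By \eqref{pole}, the function $v=R_{V_0}f$ equals $R^\#f-u_\l$, and so $Qv=-f$. Thus $\l=\mu/T$ is an eigenvalue of $H_0+V_0+Q$.

We now represent $\Phi$ in $\mathcal A$. The function $\f_T=T(\nu(0)-\nu(\mu/T))/\tilde\rho$ is bounded on $\D$, uniformly in $T$. We regard it as a sequence with a single entry, at $l=0$. By \eqref{lin}, the term $n=1$ of the series contributes $\kappa+\mathbf N_1(\kappa)$, where $\mathbf N_1:\mathcal L\to\mathcal A$ is linear and has norm $o(1)$.

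For $n\ge2$, consider the coefficient of $\kappa_{j_1}\cdots\kappa_{j_n}$ in $\Phi$. By \eqref{slab} and \eqref{slab2}, it is a sum of terms $e^{il\mu}f_l(\mu)$ with $0\le l\le2(j_1+\dots+j_n)$ and
$$\sum_l\sup|f_l|\le C^nT^{1-n}\prod_{i<n}\min\{j_i,j_{i+1}\}^2 .$$
For odd $l$ we absorb one factor $e^{i\mu}$ into $f_l$. Let $j_*$ be the largest of the $j_i$. In each minimum, keep the index whose position is farther from that of $j_*$. Then \eqref{om} gives
$$e^{\o(j_1+\dots+j_n)}\prod_{i<n}\min\{j_i,j_{i+1}\}^2\le e^{\o(j_*)}\prod_{i\ne*}j_i^2e^{2\o(j_i)/3}\le C^n\prod_ie^{\o(j_i)} .$$
Hence the $n$-th term is given by an $n$-linear map $\mathcal L^n\to\mathcal A$ of norm at most $C^nT^{1-n}$.

We conclude that $\Phi=(\kappa+\f_T+\mathbf N(\kappa))(\mu)$, where $\mathbf N(0)=0$. On any fixed ball, the Lipschitz constant of $\mathbf N$ tends to $0$ as $T\to\infty$. Take $\Pi$ and $\gg$ from Lemma~\ref{theta}. For large $T$ the contraction principle gives a solution of
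$$\kappa=\gg-\Pi\bigl(\f_T+\mathbf N(\kappa)\bigr)$$
in the ball of radius $2(\|\gg\|+\|\Pi\|\sup_T\|\f_T\|)$. For this $\kappa$,
\begin{equation}\label{Phi}
\Phi(i\t/2)=\gg(i\t/2)+O(e^{-1/(8\t)}).
\end{equation}

Suppose that $\Phi$ has no zeros in some disc $|\mu-i\delta|<\delta<1/2$. Then $\ln(\sup|\Phi|/|\Phi|)$ is a non-negative harmonic function there. By the Herglotz representation, $-\t\ln|\Phi(i\t/2)|$ has a limit as $\t\to0$. By \eqref{Phi}, this limit is at least $1/8$ along $\t_n'$ and at most $1/16$ along $\t_n$, which is absurd. So $\Phi$ has zeros in $\C_+$ tending to $0$, and they give the required eigenvalues for $V=V_0+Q$.

It remains to check \eqref{GS}. Now $T$ is fixed. On the support of $\theta_j$ we have $\lan x\ran\le Cj^2$. In a fixed complex neighbourhood of this support, the phase of $\theta_j$ is holomorphic with gradient $O(j)$, and the arguments of $\rho$ and $\rho_1$ are holomorphic and bounded. Cauchy's estimate on polydiscs of radius $c\min\{1,|\b|/j\}$ and the Leibniz rule give
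$$|\pa^\b\theta_j|\le C^{|\b|+1}\bigl(j^{|\b|}+|\b|!^2\bigr).$$
The supports of the $\theta_j$ are disjoint, $|\kappa_j|\le Ce^{-\o(j)}$, and $n!^2\le C^nM_n$. Using the second inequality of \eqref{om} three times, we get \eqref{GS}. \qed

\section{Long-range potentials. Finiteness}

We prove the positive part of Theorem~\ref{T3}. Let $1\le s\le2$ and $\varrho=1-1/s$. Decreasing $\s$, we may assume that $\varrho/2<\s<1$ and that \eqref{LR} holds with an exponent larger than $\s$. Put $B=V(1-e^{-|x|^2/L^2})$, $L\ge1$. Then $|\pa_1^nB|\le C_1^{n+1}n!^sw^2$ with $C_1$ independent of $L$. For each $n$, $\|w^{-2}\pa_1^nB\|_{L^\infty}\to0$ as $L\to\infty$.

Corollary~\ref{LAP} is no longer available. We replace it by conjugating with $e^{\phi(P)}$, where
$$P=-i\pa_1,\qquad\phi(\xi)=\ve\int_0^\xi\lan u\ran^{-\varrho}du,\qquad0<\ve<1 .$$
This turns $H_0$ into the dissipative operator $H_\phi=H_0-i\phi'(P)$.

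\begin{lemma}\label{L81}
The operator $Y(\l)=w(H_\phi-\l)^{-1}w$ satisfies $\|Y(\l)\|\le C/\ve$ on $\Omega_{\a+2}$.
\end{lemma}

\begin{proof}
Put $G=(H_\phi-\l)^{-1}$. Taking the imaginary part of the quadratic form gives $\|\phi'(P)^{1/2}G\phi'(P)^{1/2}\|\le1$. With $R=R_0(\l+i)$ and $F=1-\phi'(P)$,
$$G=R-iRFR-RFGFR .$$
So it suffices to bound $\lan P\ran^{\varrho/2}Rw$ and its transpose.

Let $f$ be a Schwartz function. Then so is $u=Rf$, and $\|u\|\le\|f\|$. Put $r=\lan x_1\ran^{1/2}$. Multiply the equation for $u$ by $r^2\bar u$ and take the imaginary part. Then multiply it by $\bar u$ and take the real part. We get
$$\|ru\|^2\le\|rf\|\|ru\|+\|u\|\|Pu\|,\qquad\|Pu\|^2\le\|f\|\|u\|+C\|ru\|^2 .$$
Hence $\|Pu\|\le C\|rf\|$. By interpolation, $\lan P\ran^{\varrho/2}R\lan x_1\ran^{-\varrho/4}$ is bounded, and $w\le\lan x_1\ran^{-\varrho/4}$.
\end{proof}

\begin{lemma}\label{L82}
Given $\delta>0$, there is $\ve>0$ such that, for functions $F$ and operators $A$,
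\begin{align*}
\|w^{-1}e^{\phi(P)}Fe^{-\phi(P)}w^{-1}\|&\le C_\delta\sum_n\delta^nn!^{-s}\|w^{-2}\pa_1^nF\|_{L^\infty},\\
\|w^{-1}e^{\phi(P)}A\|_p&\le C_\delta\sum_n\delta^nn!^{-s}\|w^{-1}\pa_1^nA\|_p .
\end{align*}
The same holds uniformly for the truncations $\max\{-\ell,\min\{\phi,\ell\}\}$ of $\phi$.
\end{lemma}

\begin{proof}
Take $\psi\in C_0^\infty(-1,1)$ with $\sum_{a\in\mathbb Z}\psi(\xi-a)=1$. Take $\tilde\psi\in C_0^\infty(-3,3)$ equal to $1$ on $[-2,2]$. Put $F_k=\tilde\psi(P-k)F$ and $\psi_a^\pm=\psi(P-a)e^{\pm(\phi(P)-\phi(a))}$. Then
$$e^{\phi(P)}Fe^{-\phi(P)}=\sum_{a,b}e^{\phi(a)-\phi(b)}\,\psi_a^+F_{a-b}\psi_b^-,\qquad|\phi(a)-\phi(b)|\le4\ve|a-b|^{1/s}.$$
For $|k|\ge8$, the multiplier $\tilde\psi(\xi-k)\xi^{-n}$ has a convolution kernel of norm at most $C(C/|k|)^n$ in $L^1(\lan x_1\ran dx_1)$. Optimizing in $n$, we see that $\|w^{-2}F_k\|_{L^\infty}$ is at most $C_\delta\exp(-c(\delta|k|)^{1/s})$ times the first sum in the lemma.

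The symbols of $\psi_a^\pm$ are uniformly Lipschitz and have bounded overlap. So the maps $f\mapsto(\psi_a^\pm f)_a$ and $(f_a)\mapsto\sum\psi_a^\pm f_a$ are bounded between $L^2(\lan x_1\ran^{2r}dx)$ and its $\ell^2$-valued version for $r=0,1$. By duality and interpolation this holds for $|r|\le1$. Young's inequality on $\mathbb Z$ now gives the first estimate for small $\ve$. The second follows in the same way from $e^{\phi(P)}A=\sum_ae^{\phi(a)}\psi_a^+\tilde\psi(P-a)A$.
\end{proof}

Choose $\delta$ small in terms of $C_1$ and the constant in \eqref{S}, and then $\ve$ as in Lemma~\ref{L82}. Put $b_h=w^{-1}e^{\phi(P)}(\Theta_hB)e^{-\phi(P)}w^{-1}$. Since $(n+j)!\le2^{n+j}n!j!$, the $j$-th derivative of $b_h$ at $h=0$ is at most $C^{j+1}j!^s$. By dominated convergence in the first sum of Lemma~\ref{L82}, we can fix $L$ so large that $\|b_0\|\sup\|Y\|\le1/4$.

As $\phi$ is odd, $(e^{-\phi(P)})^T=e^{\phi(P)}$. The analogue of \eqref{cov} is therefore
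\begin{equation}\label{cov2}
A_1^TR_B(\l+h)A_2=(w^{-1}e^{\phi(P)}\Theta_hA_1)^T(I+Yb_h)^{-1}Y(w^{-1}e^{\phi(P)}\Theta_hA_2),
\end{equation}
for operators $A_i$ for which the second sum of Lemma~\ref{L82} is finite with $p=\infty$. Indeed, for large $\Im\l$ this identity is clear for the bounded truncations of $\phi$, and it passes to the strong limit. The right side is holomorphic in $\Omega_{\a+2}$, and $R_B$ is meromorphic there. Taking $A_i$ of rank one, with range in a dense set, we see that $R_B$ has no poles in $\Omega_{\a+2}$. So \eqref{cov2} holds throughout this domain.

Write $V-B=W_1W_2$, where $|W_i|\le Ce^{-|x|^2/2L^2}$. Fix an even $p\ge d$, and use \eqref{split} with $\t=1$ and $A_i=S_1W_i$. By \eqref{S} and Lemma~\ref{L82}, the $j$-th derivatives of the outer factors in \eqref{cov2} have $\mathfrak S_p$-norms at most $C^{j+1}j!^s$. By Lemma~\ref{comp}, the middle factor obeys the same bound in the operator norm. Hence $K=W_1R_BW_2$ satisfies $\|K^{(n)}\|_p\le C^{n+1}n!^s$, and $\|K\|_p\to0$ as $\Re\l\to-\infty$. Lemma~\ref{comp} and Proposition~\ref{zeros} give $N(\a)<\infty$. \qed

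\section{Long-range potentials. Sharpness}

For $s>2$ the negative part of Theorem~\ref{T3} follows from Theorem~\ref{T2}. It remains to treat $1<s\le2$ and $\s=\varrho/2$, where $\varrho=1-1/s$. We build quasimodes in the manner of Davies \cite{Da}, turn them into eigenfunctions, and add the resulting potentials one at a time, as B\"ogli does in \cite{B}. Complex symmetry was used for the second step in \cite{Sj,BC}. Here the perturbation has to be small in a Gevrey norm.

\begin{lemma}\label{ps}
Let $t\to\infty$ along a sequence. Let $V_t$ be uniformly bounded potentials supported in $|x|\le2t^2$, and let $\l_t=i\g_t$ with $1/t\le\g_t\le1$. Suppose that $R=R_{V_t}(\l_t)$ exists and $\|R\|\ge\exp(13t^{1/s})$. Then, along a subsequence, there are potentials $Q_t$ with
$$|\pa^\b Q_t|\le o(1)\,|\b|!^s\lan x\ran^{-1}\quad\text{uniformly in }\b,$$
such that $\l_t$ is an eigenvalue of $H_0+V_t+Q_t$.
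\end{lemma}

\begin{proof}
Let $1_a$ be the indicator of the ball of radius $1/t$ about $a$, and put $\mathfrak m(r)=\sup_{|a|,|b|\le r}\|1_aR1_b\|$. We have $R=R_0-R_0V_tR_0+R_0V_tRV_tR_0$ and $\|R_0\|\le t$. Covering the support of $V_t$ by small balls gives $\mathfrak m(2t^2)\ge ct^{-3d-2}\|R\|$. Since $\mathfrak m\le\|R\|$, there is $r\in[2t^2,3t^2]$ with $\mathfrak m(r+t)\le2\mathfrak m(r)$.

Put $m=\mathfrak m(r)$, and choose $|a_1|,|a_2|\le r$ with $\|1_{a_1}R1_{a_2}\|\ge m/2$. Define
$$(U_if)(x)=t^{d/2}f(t(x-a_i)),\qquad T_{ij}=m^{-1}U_i^{-1}RU_j,\qquad i,j=1,2 .$$
Between unit balls centred at $X$ and $X'$, the norm of $T_{ij}$ is at most $2$ if $|X|,|X'|\le t^2$. It is at most $Ct^{3d+2}$ in any case. Moreover, $T_{ij}^T=T_{ji}$, and
$$\bigl(-\Delta+t^{-2}(x_1+V_t-\l_t)\bigr)T_{ij}=t^{-2}m^{-1}U_i^{-1}U_j,\qquad x=a_i+X/t .$$
Along a subsequence, the potential in this equation tends locally uniformly to a constant $c_i\in[-3,3]$. The right side tends to $0$.

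By local elliptic regularity, $\lan\nabla\ran\chi T_{ij}\chi$ and $\chi T_{ij}\chi\lan\nabla\ran$ are uniformly bounded for each $\chi\in C_0^\infty$. So the operators $\chi T_{ij}\chi$ form a precompact set in norm. Take $\ell=3d+2$, so that the tails are uniformly small. Along a further subsequence, the matrices $\mathcal T_t=(\lan X\ran^{-\ell}T_{ij}\lan X\ran^{-\ell})$ converge in norm to an operator $\mathcal T$ on $L^2\oplus L^2$.

Let $k_{ij}(X,X')$ be the distribution kernels of the limits of $T_{ij}$. Then $k_{12}\ne0$, $k_{ij}(X,X')=k_{ji}(X',X)$, and $(-\Delta_X+c_i)k_{ij}=0$. Hence $k_{ij}$ has Fourier support in $|\xi|\le2$ in each variable. Together with the uniform local bounds, this makes $k_{ij}$ a bounded smooth function. In particular, $\mathcal T$ is Hilbert--Schmidt.

Let $F_1,F_2$ be Schwartz functions with Fourier support in $|\xi|\le5$, and let $\mathcal F=\operatorname{diag}(\lan X\ran^{2\ell}F_i)$. Then
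$$\operatorname{Tr}(\mathcal T\mathcal F)^2=\sum_{i,j}\iint k_{ij}(X,X')^2F_i(X)F_j(X')\,dX\,dX' .$$
The function $k_{12}^2$ is non-zero and has Fourier support in $|\xi|\le4$ in each variable. So the mixed term of this quadratic form in $(F_1,F_2)$ does not vanish identically, and we can fix $F_1,F_2$ for which the trace is non-zero. By Lidskii's theorem, $\mathcal T\mathcal F$ has an eigenvalue $\nu\ne0$. Then $\mathcal T_t\mathcal F$ has eigenvalues $\nu_t\to\nu$.

By the Birman--Schwinger principle, $\l_t$ is an eigenvalue of $H_0+V_t+Q_t$, where
$$Q_t(x)=-(m\nu_t)^{-1}\sum_iF_i(t(x-a_i)).$$
Finally, $|\pa^\b Q_t|\le Cm^{-1}t^2(6t)^{|\b|}\lan x\ran^{-1}$ and $(6t)^n\le n!^s\exp(12t^{1/s})$. The lower bound on $m$ completes the proof.
\end{proof}

Let $\chi$ be a cutoff of Gevrey order $s$, equal to $1$ for $|y|\le1/4$ and supported in $|y|\le1/2$. Put $y=x+t^2e_1$ and
$$J_t(x)=it^{-\varrho}\bigl(1+Ay_1/t^2\bigr)\chi(y/t^2).$$
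On the support of $J_t$ we have $t^2/2\le|x|\le3t^2/2$. So $J_t$ satisfies \eqref{LR} with $\s=\varrho/2$, uniformly in $t\ge1$.

\begin{lemma}\label{qm}
There is $A=A(d)$ with the following property. Let $V$ be bounded and compactly supported. For all large $t$ there is a Schwartz function $u\ne0$ with
$$\|(H_0+V+J_t-it^{-\varrho})u\|\le\exp(-13t^{1/s})\|u\|.$$
\end{lemma}

\begin{proof}
Put $\ve=At^{-\varrho-2}$. On the ball $|y|\le t^2/4$ our operator coincides with $\mathcal H=-\Delta+(1+i\ve)y_1-t^2$. Outside this ball the two differ by $O(|y|)$.

Write the variables dual to $y$ as $(-t+v,\eta)$. In the Fourier representation, $\mathcal H$ annihilates $e^{i\Psi/(1+i\ve)}$, where
$$\Psi=-tv^2+v^3/3+|\eta|^2v .$$
Let $\rho$ be an even cutoff of Gevrey order two, equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. For small $\delta>0$ define
$$\hat u=\rho(v/\delta t)\,\rho(|\eta|)\,e^{i\Psi/(1+i\ve)}.$$
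The exponential has modulus $e^{\ve\Psi/(1+\ve^2)}$, and $\Psi\le C-tv^2/2$ on the support. Thus $\|u\|\ge c$, and $\|\mathcal Hu\|\le C\exp(-A\delta^2t^{1/s}/10)$.

In the complex unit neighbourhood of the support, $|\nabla\Psi|\le4\delta t^2$ for large $t$. Cauchy's estimate on polydiscs of radius $n/(\delta t^2)$ bounds the $n$-th derivatives of the exponential by $C(C\delta t^2)^n$. For $n\le\sqrt\delta\,t$ the derivatives of the cutoffs obey the same bound. So $\||y|^nu\|\le Ct^{1/2}(C\delta t^2)^n$ for these $n$, where $C$ does not depend on $\delta$ and $A$.

Fix $\delta$ with $4eC\delta\le1$, and take $n=\lfloor\sqrt\delta\,t\rfloor$. Then the norm of $|y|u$ over $|y|>t^2/4$ is $O(e^{-ct})$. Since $s>1$, the choice $A=140/\delta^2$ proves the lemma.
\end{proof}

We construct the potential by induction, starting from $V^{(0)}=0$. Suppose that $V^{(j)}$ has compact support, and that $H_0+V^{(j)}$ has an eigenvalue in each of $j$ disjoint discs. We require these discs to have closures in $\C_+$ and boundaries in the resolvent set.

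By Lemmas~\ref{qm} and~\ref{ps}, for arbitrarily large $t$ the point $it^{-\varrho}$ is an eigenvalue of $H_0+V^{(j)}+J_t+Q_t$. (If it already is one without $Q_t$, take $Q_t=0$.) This eigenvalue is isolated. So it moves arbitrarily little when $Q_t$ is multiplied by $\chi(x/L)$ with large $L$. Put
$$V^{(j+1)}=V^{(j)}+J_t+\chi(x/L)Q_t,$$
and surround the new eigenvalue by a small disc.

We take $t$ so large that the following conditions hold. The new disc is disjoint from the earlier ones and lies within distance $1/(j+1)$ of $0$. The support of $J_t$ is disjoint from the supports of the earlier $J$'s. The factor $o(1)$ in Lemma~\ref{ps} is at most $2^{-j}$. Finally, $\|V^{(j+1)}-V^{(j)}\|_{L^\infty}$ is so small that the sum of all later increments cannot bring spectrum onto the boundary of any disc already chosen.

The limit $V=\lim V^{(j)}$ satisfies \eqref{LR} with $\s=(s-1)/(2s)$, and $H$ has an eigenvalue in every one of the discs. This completes the proof of Theorem~\ref{T3}. \qed

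\end{document}
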